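# Strategic Trading in Many Assets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Informed traders submit orders in several assets, and a market maker sets prices after seeing total demand. Values, signals and liquidity demand have an arbitrary joint normal distribution. With one asset, such a market has a unique linear equilibrium. Does this remain true with many? We show that a linear equilibrium always exists if one trader may add noise to his order, and that its price-impact matrix is generically unique. An equilibrium with strict best responses is the only linear equilibrium outcome. With two assets, pure linear equilibria fail to exist on an open set of markets. When information about values is independent of information about liquidity demand, price impact is symmetric and has a closed form.

## 1. Introduction

An order for one asset carries news about others, so it moves their prices too. Informed traders take these cross effects into account. This paper asks whether the resulting market has a linear equilibrium, and whether that equilibrium is unique.

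The setting is the one-period model of Kyle (1985) with any number of assets and strategic traders. Each trader observes a vector of signals and submits a vector of market orders. A competitive market maker observes her own signal and the total order in each asset, which includes demand from liquidity traders. She sets prices equal to expected values. All primitives are jointly normal, and we impose only two nondegeneracy conditions on their covariance matrix. In particular, liquidity demand may be correlated with values and signals.

For one asset, Lambert, Ostrovsky and Panov (2018) prove that this model has a unique linear equilibrium. Price impact is then a number, and it solves a quadratic equation with one positive root. With several assets, price impact is a matrix $\Lambda$. Prices respond to orders through $\Lambda$, while traders' first-order conditions also involve $\Lambda^\top$. Requiring the two to be equal can rule out every equilibrium. There is also a second-order condition: no portfolio may become cheaper when it is bought.

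We describe the distribution of information by one operator, the sum of the traders' conditional expectations, net of what the market maker knows. We call its eigenvectors the *principal components of information*. An eigenvalue measures the effective number of traders who know the corresponding component. For a given $\Lambda$, the traders' conditions separate across components. Moreover, every component responds to a change in $\Lambda$ in the same direction, in a sense that does not require symmetry (Lemma 2).

Theorem 1 is the main result. A linear equilibrium always exists, although a trader may have to randomize. If best responses are strict in some linear equilibrium, then all linear equilibria have the same orders and prices. Strict or not, the equilibrium price-impact matrix is unique for generic markets.

Propositions 1 and 2 give conditions for strictness, and the first of them gives a formula for $\Lambda$. Propositions 3 and 4 show that the qualifications in Theorem 1 are needed. Randomization is unavoidable on an open set of markets, and an exceptional market can have a continuum of price-impact matrices.

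Earlier work on several assets restricts the information structure. Caballé and Krishnan (1994) derive an equilibrium with symmetric price impact when liquidity demand is independent of values and signals. Garcia del Molino, Mastromatteo, Benzaquen and Bouchaud (2020) prove symmetry and uniqueness for a single, perfectly informed trader. Kramkov and Sîrbu (2023) study the many-asset version of Rochet and Vila (1994), in which a single trader sees both values and liquidity demand. In the normal case they obtain price impact as the unique positive solution of a nonsymmetric Riccati equation. To our knowledge, both existence and uniqueness were open for several assets under general information. As for method, Galeotti, Golub and Goyal (2020) separate the best-response conditions of a network game by diagonalizing its interaction matrix. We use this technique on an operator that acts on random variables.

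Section 2 describes the market, and Section 3 rewrites its equilibrium conditions. Section 4 contains the main theorem, and Section 5 treats equilibria that are not strict. Proofs are in Appendix A.

## 2. The model

There are $m\ge1$ assets with values $v\in\mathbb R^m$, and $n\ge 1$ risk-neutral strategic traders. Trader $i$ observes a finite-dimensional signal $\theta_i$, and we write $\theta=(\theta_1,\dots,\theta_n)$. The market maker observes $\theta_M$, which may be trivial. Liquidity demand is $u\in\mathbb R^m$. The vector $(v,u,\theta,\theta_M)$ is normal with mean zero, and its covariance matrix may be singular.

Trader $i$ also has a private randomizing device $\xi_i$, a standard normal vector in $\mathbb R^m$ that is independent of everything else. Linear strategies, order flow and prices take the form

$$d_i=\alpha_i\theta_i+\sigma_i\xi_i,\qquad y=\sum_i d_i+u,\qquad p=\beta\theta_M+\Lambda y .$$

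We call $\Lambda$ the *price-impact matrix* and write $S=(\Lambda+\Lambda^\top)/2$.

**Definition 1.** The matrices $(\alpha_i,\sigma_i)_{i\le n}$, $\beta$ and $\Lambda$ form a *linear equilibrium* if $p=\mathbb E[v\mid\theta_M,y]$ and, for each $i$, the order $d_i$ almost surely maximizes

$$\mathbb E\big[x^\top\big(v-\beta\theta_M-\Lambda(y-d_i+x)\big)\,\big|\,\theta_i,\xi_i\big]$$

over $x\in\mathbb R^m$. The equilibrium is *pure* if every $\sigma_i$ is zero. It is *strict* if the maximizers are unique.

The quadratic term in a trader's objective is $-x^\top Sx$. Thus $S\succeq0$ in any linear equilibrium, and the equilibrium is strict exactly when $S\succ0$. We call a square matrix *monotone* if its symmetric part is positive semidefinite.

We maintain two assumptions. For $m=1$ they are those of Lambert, Ostrovsky and Panov (2018).

**Assumption 1.** For every $x\ne0$, $\operatorname{Cov}(x^\top v,\theta\mid\theta_M)\ne0$.

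**Assumption 2.** $\operatorname{Var}(u\mid\theta_M)\succ0$.

The first says that the traders' signals add something to the market maker's information about every portfolio. The second says that she cannot perfectly predict any nonzero linear combination of liquidity demands.

**Example 1 (Competing insiders).** Every trader observes $v$, the market maker has no signal, and $u$ is independent of $v$. The case $m=n=1$ is Kyle's model.

**Example 2 (Informative customer orders).** Values are $v=Cu+v'$, where $C$ is an $m\times m$ matrix and $u$ is independent of $(v',\theta,\theta_M)$. Customers' orders then predict values. There is no reason for $C$ to be symmetric: orders for one asset may be informative about a second while the converse fails.

## 3. Principal components of information

Let $\mathcal H$ be the linear span of the coordinates of $(v,u,\theta,\theta_M)$, with inner product $\mathbb E[XY]$. By normality, the operators

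$$P_i=\mathbb E[\,\cdot\mid\theta_i],\qquad Q=I-\mathbb E[\,\cdot\mid\theta_M]$$

are orthogonal projections on $\mathcal H$. We apply them to random vectors coordinate by coordinate. The *information operator* is

$$\mathcal A=Q(P_1+\dots+P_n)Q .$$

It is self-adjoint, so the spectral theorem gives the following.

**Fact 1.** The space $Q\mathcal H$ has an orthonormal basis $z_1,\dots,z_L$ with $\mathcal Az_\ell=a_\ell z_\ell$ and $0\le a_\ell\le n$.

The $z_\ell$ are independent standard normal variables. To interpret the eigenvalues, suppose the market maker has no signal. If each trader sees a subset of some independent factors, then the components are the factors, and $a_\ell$ counts the traders who see factor $\ell$. If two traders have unit-variance scalar signals with correlation $\rho$, then the sum and difference of the signals have eigenvalues $1+\rho$ and $1-\rho$.

Define the *loadings* $v_\ell=\mathbb E[vz_\ell]$ and $u_\ell=\mathbb E[uz_\ell]$, which are vectors in $\mathbb R^m$. Since

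$$\sum_\ell a_\ell(x^\top v_\ell)^2=\sum_i\mathbb E\big[(P_iQ\,x^\top v)^2\big],$$

Assumptions 1 and 2 are equivalent to

$$\sum_\ell a_\ell v_\ell v_\ell^\top\succ0,\qquad \sum_\ell u_\ell u_\ell^\top\succ0. \tag{1}$$

### 3.1. Equilibrium conditions in principal components

Let $y_\ell=\mathbb E[yz_\ell]$ be the loading of order flow on component $\ell$. The loading of the pricing error $v-p$ is then

$$r_\ell=v_\ell-\Lambda y_\ell .$$

Let $W=\sum_i\sigma_i\sigma_i^\top$ be the covariance of the noise that traders add. Consider the conditions

$$\Lambda^\top(y_\ell-u_\ell)=a_\ell r_\ell\quad\text{for all }\ell, \tag{2}$$

$$S\succeq0,\qquad W\succeq0,\qquad SW=0, \tag{3}$$

$$F:=\sum_\ell r_\ell y_\ell^\top-\Lambda W=0. \tag{4}$$

Equation (2) is the sum of the traders' first-order conditions. Condition (3) combines the second-order condition with the requirement that traders randomize only over portfolios whose own price does not move. Equation (4) says that pricing errors are uncorrelated with order flow.

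A triple $(\Lambda,(y_\ell),W)$ is a *candidate* if $\Lambda$ is invertible and (2) and (3) hold. It is a *solution* if (4) holds as well.

**Lemma 1.** *Every linear equilibrium gives a solution. Conversely, every solution arises from a linear equilibrium with $\sigma_1=W^{1/2}$ and $\sigma_i=0$ for $i>1$.*

We can rewrite (2) as

$$(\Lambda^\top+a_\ell\Lambda)\,y_\ell=\Lambda^\top u_\ell+a_\ell v_\ell. \tag{5}$$

For an invertible monotone $\Lambda$, this determines $y_\ell$ whenever $a_\ell\neq1$ or $S\succ0$ (Fact 2 in the Appendix).

## 4. Existence and uniqueness

Let $u^\circ=u-\mathbb E[u\mid\theta,\theta_M]$ be the part of liquidity demand that no signal predicts. For an $m\times m$ matrix $C$, let $\mathcal M(C)$ be the market in which $v$ is replaced by $v+Cu^\circ$. Each of these markets satisfies Assumptions 1 and 2.

**Theorem 1.** *For any number of assets and traders:*

1. *A linear equilibrium exists in which at most one trader randomizes.*
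2. *Suppose some linear equilibrium is strict. Then all linear equilibria are pure and have the same orders and prices almost surely. If $\operatorname{Var}(y\mid\theta_M)\succ 0$, they also have the same price-impact matrix.*
3. *Suppose $\operatorname{Var}(u^\circ)\succ0$. Then for Lebesgue-almost every $C$, all linear equilibria of $\mathcal M(C)$ have the same price-impact matrix.*

Both uniqueness statements rest on one identity. Write $\langle X,X'\rangle=\operatorname{tr}(X^\top X')$ for matrices of the same size.

**Lemma 2.** *Take two candidates, and mark the second with primes. Put $T=\Lambda^{-1}(\Lambda'-\Lambda)$, $\Delta r_\ell=r'_\ell-r_\ell$ and $\Delta y_\ell=y'_\ell-y_\ell$. Let $E=(W')^{1/2}-W^{1/2}$ and $G=\Lambda'(W')^{1/2}-\Lambda W^{1/2}$. Then*

$$-\langle T,F'-F\rangle=\sum_\ell\Delta r_\ell^\top\Lambda^{-1}\Delta r_\ell+\sum_{\ell:\,a_\ell>0}\frac{\Delta y_\ell^\top\Lambda'\Delta y_\ell}{a_\ell}+\langle G,\Lambda^{-1}G\rangle+\langle E,\Lambda'E\rangle, \tag{6}$$

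*and every term on the right is nonnegative.*

With one asset, the lemma says that raising price impact lowers the covariance between pricing errors and order flow, after traders have adjusted. With many assets the same is true once the change in price impact is measured in proportional terms, by $T$. At two equilibria the left side of (6) is zero, so every term on the right vanishes. This yields part 2. Part 3 follows by applying the lemma to nearby markets.

For part 1, we deform the market into one whose equilibrium is known and use Brouwer degree. The main step is to show that $\Lambda$ neither diverges nor becomes singular along the way. Assumption 2 rules out the first possibility, and Assumption 1 rules out the second.

When $m=1$, an invertible monotone $\Lambda$ is a positive number, so every equilibrium is strict. By part 2 and (2), any two equilibria then satisfy $(\Lambda'-\Lambda)y_\ell=(\Lambda'-\Lambda)(y_\ell-u_\ell)=0$ for all $\ell$. Assumption 2 gives $\Lambda'=\Lambda$. This recovers the theorem of Lambert, Ostrovsky and Panov.

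With more assets, equilibrium places no limit on the asymmetry of price impact.

**Corollary 1.** *Suppose $\operatorname{Var}(u^\circ)\succ0$. Every matrix with a positive definite symmetric part is the unique equilibrium price-impact matrix of $\mathcal M(C)$ for some $C$.*

### 4.1. Symmetric price impact

We say that information is *separated* if

$$\sum_{\ell:\,a_\ell=a}v_\ell u_\ell^\top=0\qquad\text{for every eigenvalue }a .$$

This holds when $u$ is independent of $(v,\theta,\theta_M)$. More generally, suppose every signal consists of two parts, and that $v$ and the first parts are independent of $u$ and the second parts. Then $\mathcal A$ preserves the corresponding two orthogonal subspaces, so information is separated. Traders may therefore be informed about liquidity demand as well as about values.

Define the matrices

$$M_v=\sum_\ell\frac{a_\ell}{(1+a_\ell)^2}\,v_\ell v_\ell^\top,\qquad M_u=\sum_\ell\frac{1}{(1+a_\ell)^2}\,u_\ell u_\ell^\top .$$

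Both are positive definite by (1).

**Proposition 1.** *If information is separated, then equilibrium orders, prices and price impact are unique. The equilibrium is strict and pure, and*

$$\Lambda=M_u^{-1/2}\big(M_u^{1/2}M_vM_u^{1/2}\big)^{1/2}M_u^{-1/2},\qquad r_\ell=\frac{v_\ell-\Lambda u_\ell}{1+a_\ell}. \tag{7}$$

Thus prices reflect the fraction $a_\ell/(1+a_\ell)$ of the value loading on component $\ell$, and this fraction is the same for every asset. In Example 1, all value loadings have eigenvalue $n$ and all liquidity loadings have eigenvalue $0$. With one asset, (7) then becomes the familiar expression $\frac{\sqrt n}{n+1}\sqrt{\operatorname{Var}(v)/\operatorname{Var}(u)}$.

### 4.2. When is the equilibrium strict?

Separation is one sufficient condition. Another, which allows values and liquidity demand to be correlated, concerns the components with eigenvalue one.

**Proposition 2.** *Suppose there are no vectors $x\ne0$ and $q$ such that $x^\top v_\ell=q^\top u_\ell$ for every $\ell$ with $a_\ell=1$. Then every linear equilibrium is strict and pure, and equilibrium orders and prices are unique.*

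For instance, suppose the market maker has no signal and the traders' signals are mutually independent. Then $\mathcal A$ is the projection $\mathbb E[\,\cdot\mid\theta]$. The hypothesis says that no nonzero portfolio has a forecast $\mathbb E[x^\top v\mid\theta]$ that is a linear function of $\mathbb E[u\mid\theta]$.

## 5. Randomization and multiplicity

We now show that part 1 of Theorem 1 fails for pure equilibria, and that part 3 fails if "almost every" is replaced by "every." Both markets below are cases of Example 2, with two assets, two traders and no signal for the market maker.

For the first, let $u$, $\eta$, $\theta_1$ and $\theta_2$ be standard normal vectors in $\mathbb R^2$. Let $u$, $\eta$ and $(\theta_1,\theta_2)$ be independent, with $\operatorname{Cov}(\theta_1,\theta_2)=I/2$. Put

$$v=Cu+\varepsilon(\theta_1+\theta_2)+\eta,\qquad C=\begin{pmatrix}0&-1\\2&1\end{pmatrix}. \tag{8}$$

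**Proposition 3.** *For every sufficiently small $\varepsilon>0$, market (8) has no pure linear equilibrium. For each such $\varepsilon$, neither does any market with a sufficiently close covariance matrix.*

The limiting case $\varepsilon=0$ shows what randomization accomplishes. If the traders stayed out, the market maker would set $\Lambda=C$. Buying the portfolio $(2,-1)$ would then lower its price, and profits would be unbounded. Suppose instead that one trader submits a standard normal order for the first asset. Its order flow becomes less informative, and price impact becomes

$$C\begin{pmatrix}1/2&0\\0&1\end{pmatrix}=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.$$

An order $x$ now has expected profit $-x_2^2$. The opportunity to manipulate prices has disappeared, and the random order is a best response.

For the second market, let $u$ and $\zeta$ be independent standard normal vectors in $\mathbb R^2$, and let both traders observe $\zeta$. Put

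$$v=\zeta+3Ju,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{9}$$

**Proposition 4.** *For every $k\in[1,2]$, market (9) has a linear equilibrium with $\Lambda=kJ$ and $W=k^{-2}(k-1)(2-k)I$. In particular, it has two pure linear equilibria with different prices.*

## 6. Concluding remarks

Existence and uniqueness of linear equilibrium extend from one asset to many, under arbitrary normal information, with two qualifications. A trader may need to randomize, and uniqueness can fail in exceptional markets. Both occur only when some portfolio has no impact on its own price, which is impossible with a single asset.

Our results concern linear equilibria of a one-period market, and they do not exclude nonlinear equilibria. Repeated trading raises a further issue. There, the absence of profitable round trips can force cross-impact to be symmetric (Huberman and Stanzl, 2004; Schneider and Lillo, 2019). It would be useful to know how much of the asymmetry in Corollary 1 survives when traders can split their orders over time.

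## Appendix A. Proofs

Matrix norms are Frobenius norms.

**Fact 2.** Let $\Lambda$ be monotone.

1. $\ker\Lambda=\ker\Lambda^\top\subseteq\ker S$.
2. If $\Lambda$ is invertible, then $\Lambda^{-1}$ is monotone. Its symmetric part is positive definite if $S\succ0$.
3. If $\Lambda$ is invertible and $a\ge0$, then $\Lambda^\top+a\Lambda$ is invertible whenever $a\neq1$ or $S\succ0$.

*Proof.* If $\Lambda x=0$, then $x^\top Sx=0$, so $Sx=0$ and hence $\Lambda^\top x=0$. The same argument applies to $\Lambda^\top$. For part 2, $x^\top\Lambda^{-1}x=(\Lambda^{-1}x)^\top S(\Lambda^{-1}x)$. For part 3, $(\Lambda^\top+a\Lambda)x=0$ implies $x^\top Sx=0$. Thus $Sx=0$ and $(a-1)\Lambda x=0$, so $x=0$ in either case. ∎

**Proof of Lemma 1.** Write $r=v-p$. Trader $i$'s objective is

$$x^\top\big(\mathbb E[r\mid\theta_i,\xi_i]+\Lambda d_i\big)-x^\top Sx .$$

It is maximized at $d_i$ if and only if $S\succeq0$ and $\mathbb E[r\mid\theta_i,\xi_i]=\Lambda^\top d_i$. Separate out the randomization by writing

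$$y=\bar y+\sum_j\sigma_j\xi_j,\qquad r=\bar r-\Lambda\sum_j\sigma_j\xi_j,$$

where the coordinates of $\bar y$ and $\bar r$ lie in $\mathcal H$. Optimality for all traders is equivalent to

$$S\succeq0,\qquad S\sigma_i=0,\qquad P_i\bar r=\Lambda^\top\alpha_i\theta_i\quad\text{for all }i. \tag{10}$$

By normality, $p=\mathbb E[v\mid\theta_M,y]$ if and only if $r$ is uncorrelated with $\theta_M$ and $y$. Equivalently,

$$\bar r=Q(v-\Lambda\bar y),\qquad \mathbb E[\bar r\bar y^\top]=\Lambda W. \tag{11}$$

Take an equilibrium and suppose $\Lambda x=0$. By Fact 2, $x^\top\Lambda=0$, so (11) gives $x^\top\bar r=Qx^\top v$. By (10), $P_i\,x^\top\bar r=(\Lambda x)^\top\alpha_i\theta_i=0$ for every $i$. Assumption 1 forces $x=0$, so $\Lambda$ is invertible.

Summing the last equation of (10) over $i$ and applying $Q$ gives $\mathcal A\bar r=\Lambda^\top Q(\bar y-u)$. Taking loadings yields (2). The rest of (10) yields (3), and (11) yields (4).

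Conversely, take a solution. Put $\bar r=\sum_\ell r_\ell z_\ell$ and define strategies by

$$\alpha_i\theta_i=(\Lambda^\top)^{-1}P_i\bar r,\qquad \sigma_1=W^{1/2},\qquad\sigma_i=0\ \ (i>1).$$

Let $\bar y=\sum_i\alpha_i\theta_i+u$. Its loadings are $u_\ell+a_\ell(\Lambda^\top)^{-1}r_\ell$, which equal $y_\ell$ by (2). Define $\beta\theta_M=\mathbb E[v-\Lambda\bar y\mid\theta_M]$. Then $v-\beta\theta_M-\Lambda\bar y=Q(v-\Lambda\bar y)=\bar r$, and both (10) and (11) hold. ∎

**Notation.** From now on, *data* means any finite list $(a_\ell,v_\ell,u_\ell)$ with $a_\ell\ge0$ that satisfies (1). Candidates and solutions are defined for any data, whether or not they come from a market.

It is convenient to treat randomization as $m$ *extra components*. Each has $a_\ell=1$ and $v_\ell=u_\ell=0$, and its $y_\ell$ is a column of $W^{1/2}$. For these components $r_\ell=-\Lambda y_\ell$, and (2) holds because $SW^{1/2}=0$.

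Let $V,U,Y,R$ be the matrices with columns $v_\ell,u_\ell,y_\ell,r_\ell$, including the extra components. Let $A=\operatorname{diag}(a_\ell)$ and $D=Y-U$, with columns $D_\ell$. Every candidate satisfies

$$R=V-\Lambda Y,\qquad \Lambda^\top D=RA,\qquad F=RY^\top. \tag{12}$$

If $a_\ell=0$, then $D_\ell=0$, because $\Lambda$ is invertible.

**Proof of Lemma 2.** Summing over all components, including the extra ones,

$$\langle T,F'-F\rangle=\sum_\ell\big(\Delta r_\ell^\top Ty'_\ell+r_\ell^\top T\Delta y_\ell\big).$$

Fix a component and drop its index. Since $r+\Lambda y=r'+\Lambda'y'$, we have $(\Lambda'-\Lambda)y'=-\Delta r-\Lambda\Delta y$. Therefore

$$\Delta r^\top Ty'=-\Delta r^\top\Lambda^{-1}\Delta r-\Delta r^\top\Delta y. \tag{13}$$

If $a=0$, then $y=y'=u$, so the component contributes $-\Delta r^\top\Lambda^{-1}\Delta r$. If $a>0$, then (2) for the two candidates gives

$$r^\top\Lambda^{-1}=\frac{(y-u)^\top}{a},\qquad(\Lambda'-\Lambda)^\top(y-u)=a\,\Delta r-(\Lambda')^\top\Delta y .$$

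Hence

$$r^\top T\Delta y=\Delta r^\top\Delta y-\frac1a\,\Delta y^\top\Lambda'\Delta y. \tag{14}$$

The cross terms cancel when we add (13) and (14). Summing over components gives (6), with the extra components supplying its last two terms. Each term is nonnegative because $\Lambda'$ and $\Lambda^{-1}$ are monotone. ∎

The next lemma provides the bounds needed for existence.

**Lemma 3.**

1. *Every solution satisfies*
$$\|R\|^2+\|\Lambda Y\|^2=\|V\|^2,\qquad RAR^\top=-RU^\top\Lambda, \tag{15}$$
$$-\langle R,U\rangle\ge0,\qquad\|S^{1/2}D\|^2\le-\Big(\max_\ell a_\ell\Big)\langle R,U\rangle. \tag{16}$$
2. *Suppose a sequence of data, all of the same length, converges to data satisfying (1). Then any corresponding sequence of solutions has a subsequence that converges to a solution for the limiting data.*

*Proof.* Since $RY^\top=0$, the two terms of $V=R+\Lambda Y$ are orthogonal. Also $RAR^\top=RD^\top\Lambda=-RU^\top\Lambda$. This proves (15).

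Next, (12) gives $D_\ell^\top SD_\ell=a_\ell D_\ell^\top r_\ell$. Thus $D_\ell^\top r_\ell\ge0$ for every $\ell$, including those with $a_\ell=0$. These numbers sum to $\langle R,D\rangle=-\langle R,U\rangle$, which proves (16).

For part 2 we suppress the sequence index. By (15) and (16), the matrices $R$, $\Lambda Y$ and $S^{1/2}D$ are bounded. From (12),

$$\Lambda U+2SD=\Lambda Y+RA, \tag{17}$$

and the right side is bounded.

*Step 1: $\Lambda$ is bounded.* Taking the inner product of (17) with $U$ shows that

$$\|S^{1/2}U\|^2+2\langle S^{1/2}U,S^{1/2}D\rangle$$

is bounded. Hence $S^{1/2}U$ is bounded. As $UU^\top$ has a positive definite limit, $S$ is bounded, and so is $SD=S^{1/2}(S^{1/2}D)$. Equation (17) now bounds $\Lambda U$, and therefore $\Lambda$. Pass to a subsequence along which $\Lambda$ converges to a monotone matrix $\Lambda_\infty$.

*Step 2: $\Lambda_\infty$ is invertible.* Suppose $\Lambda_\infty x=0$. By Fact 2, the quantities $\Lambda x$, $x^\top\Lambda$ and $x^\top Sx$ all tend to zero. By (15),

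$$x^\top RAR^\top x=-x^\top RU^\top\Lambda x\to0,$$

so $x^\top RA\to0$. Moreover,

$$\|x^\top SD\|\le(x^\top Sx)^{1/2}\,\|S^{1/2}D\|\to0 .$$

Multiplying (17) on the left by $x^\top$ gives $x^\top\Lambda Y\to0$. Consequently

$$x^\top VA=x^\top RA+x^\top\Lambda YA\to0 .$$

The first condition in (1), for the limiting data, forces $x=0$.

It follows that $Y=\Lambda^{-1}(\Lambda Y)$ is bounded, and with it $W$. Along a further subsequence everything converges, and (2)–(4) pass to the limit. ∎

**Proof of Theorem 1.** We prove part 2 first, since part 1 uses it.

*Part 2.* Take two solutions for the same data, the first with $S\succ0$. Then $W=0$ by (3). The left side of (6) is zero, so Fact 2 gives $\Delta r_\ell=0$ for every $\ell$.

Now exchange the roles of the two solutions in Lemma 2. The second sum and the last term then involve $\Lambda$, so $\Delta y_\ell=0$ whenever $a_\ell>0$, and $W'=0$. When $a_\ell=0$, we have $\Delta y_\ell=0$ already. Thus $R'=R$ and $Y'=Y$. In particular $(\Lambda'-\Lambda)Y=0$, so $\Lambda'=\Lambda$ if $YY^\top\succ0$.

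If the solutions come from equilibria, both equilibria are pure and $YY^\top=\operatorname{Var}(y\mid\theta_M)$. Both have prices $v-\bar r$, where $\bar r=\sum_\ell r_\ell z_\ell$.

It remains to compare individual orders. Let $N=(\Lambda^\top)^{-1}-((\Lambda')^\top)^{-1}$. By (12), $NRA=D-D'=0$. By (10), the two orders of trader $i$ differ by $NP_i\bar r$, and

$$\sum_i\mathbb E\|NP_i\bar r\|^2=\operatorname{tr}\big(NRAR^\top N^\top\big)=0 .$$

*Part 1.* By Lemma 1, it suffices to show that all data have a solution. We may assume that no $a_\ell$ equals $1$. Otherwise, replace those eigenvalues by $1+1/k$, let $k\to\infty$, and apply Lemma 3.

We encode (3) in one unconstrained matrix, as in the normal map of Robinson (1992). Given $X\in\mathbb R^{m\times m}$, write $X=B+K$ with $B$ symmetric and $K$ skew-symmetric. Let $B=B_+-B_-$ be the spectral decomposition of $B$ into positive and negative parts, and put

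$$\Lambda(X)=B_++K,\qquad W(X)=B_- .$$

This is a homeomorphism onto the set of pairs $(\Lambda,W)$ satisfying (3), with inverse $X=\Lambda-W$. Let $\Omega$ be the open set on which $\Lambda(X)$ is invertible.

For $t\in[0,1]$, define data $\mathcal D_t$ as follows. Keep the original eigenvalues and multiply the original loadings by $\sqrt{1-t}$. Then, for each standard basis vector $e_j$ of $\mathbb R^m$, append two components:

$$(a,v,u)=\big(0,\ 0,\ \sqrt t\,e_j\big),\qquad(a,v,u)=\big(2,\ 3\sqrt{t/2}\;e_j,\ 0\big).$$

Each $\mathcal D_t$ satisfies (1), and none has an eigenvalue equal to $1$. By Fact 2, equation (5) assigns a unique candidate for $\mathcal D_t$ to each $X\in\Omega$. Let $\Phi_t(X)$ be its value of $F$. The map $(X,t)\mapsto\Phi_t(X)$ is continuous, and its zeros correspond exactly to solutions.

By Lemma 3, these zeros form a compact subset of $\Omega\times[0,1]$. Choose a bounded open set $O$, with closure in $\Omega$, that contains the zeros of every $\Phi_t$.

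At $t=1$ and for $X$ near $I$, we have $\Lambda(X)=X$, $W(X)=0$ and

$$\Phi_1(X)=9X^\top(X^\top+2X)^{-1}(X+2X^\top)^{-1}-X .$$

So $X=I$ is a zero. It has $S\succ0$ and $YY^\top\succ0$, and by the proof of part 2 it is the only zero. The derivative of $\Phi_1$ at $I$ is

$$H\mapsto H^\top-\tfrac13(H^\top+2H)-\tfrac13(H+2H^\top)-H=-2H,$$

which is invertible. The Brouwer degree of $\Phi_1$ on $O$ at $0$ is therefore $\pm1$. Degree is constant along a homotopy with no zeros on the boundary, and a map with nonzero degree has a zero (Deimling, 1985, Chapter 1). Hence $\Phi_0$ has a zero. At $t=0$ the appended components have $y_\ell=0$, so this zero gives a solution for the original data.

*Part 3.* The argument adapts the standard reason why monotone maps are generically single-valued (see Zarantonello, 1973).

The kernel of $\mathcal A$ in $Q\mathcal H$ consists of the variables orthogonal to all signals. Hence $u^\circ=\sum_{\ell:\,a_\ell=0}u_\ell z_\ell$. Put $U_0=\operatorname{Var}(u^\circ)$. Passing to $\mathcal M(C)$ adds $Cu_\ell$ to $v_\ell$ when $a_\ell=0$ and changes nothing else. The solutions for $\mathcal M(C)$ are therefore the candidates for the original data with

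$$F=-CU_0. \tag{18}$$

Let $\mathcal L(C)$ be the set of equilibrium price-impact matrices of $\mathcal M(C)$. By Lemma 2 and (18),

$$\big\langle\Lambda^{-1}(\Lambda'-\Lambda)U_0,\ C-C'\big\rangle\le0\qquad\text{for all }\Lambda\in\mathcal L(C),\ \Lambda'\in\mathcal L(C'). \tag{19}$$

By part 1 and Lemma 3, $\mathcal L$ is upper hemicontinuous with nonempty compact values. It therefore has a Borel selection $\Lambda^*$ (Kuratowski and Ryll-Nardzewski, 1965). A measurable function is approximately continuous almost everywhere (Evans and Gariepy, 1992, Section 1.7). That is, for almost every $C$ and every $\delta>0$, the set

$$\{C':\|\Lambda^*(C')-\Lambda^*(C)\|>\delta\}$$

has density zero at $C$.

Fix such a $C$ and any $\Lambda\in\mathcal L(C)$. Put $Z=\Lambda^{-1}(\Lambda^*(C)-\Lambda)U_0$, and suppose $Z\neq0$. The cone

$$\big\{C':\langle Z,C-C'\rangle>\tfrac12\|Z\|\,\|C-C'\|\big\}$$

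has positive density at $C$. It therefore contains a sequence $C_k\to C$ with $\Lambda^*(C_k)\to\Lambda^*(C)$. Apply (19) with $C'=C_k$ and $\Lambda'=\Lambda^*(C_k)$, divide by $\|C-C_k\|$, and let $k\to\infty$. We obtain $\|Z\|/2\le0$, a contradiction. Thus $Z=0$, and $\Lambda=\Lambda^*(C)$ because $U_0$ is invertible. ∎

**Proof of Corollary 1.** Given $\Lambda$ with $S\succ0$, put $W=0$ and define $y_\ell$ by (5). This is a candidate. By (18), it is a solution for $\mathcal M(C)$ with $C=-FU_0^{-1}$. It is strict and has $YY^\top\succeq U_0\succ0$, so part 2 of Theorem 1 applies. ∎

**Proof of Proposition 1.** For a symmetric positive definite $\Lambda$ and $W=0$, equation (5) gives

$$y_\ell=\frac{u_\ell+a_\ell\Lambda^{-1}v_\ell}{1+a_\ell},\qquad r_\ell=\frac{v_\ell-\Lambda u_\ell}{1+a_\ell}.$$

Separation removes the terms in $v_\ell u_\ell^\top$ and $u_\ell v_\ell^\top$ from sums over $\ell$. Hence

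$$F=M_v\Lambda^{-1}-\Lambda M_u,\qquad YY^\top\succeq M_u\succ0 .$$

The matrix in (7) is symmetric and positive definite, and it satisfies $\Lambda M_u\Lambda=M_v$. It therefore gives a strict solution. Part 2 of Theorem 1 gives uniqueness. ∎

**Proof of Proposition 2.** Take any solution and suppose $Sx=0$. When $a_\ell=1$, equation (5) reads $2Sy_\ell=\Lambda^\top u_\ell+v_\ell$. Thus $x^\top v_\ell=-(\Lambda x)^\top u_\ell$ for all such $\ell$, and the hypothesis forces $x=0$. So $S\succ0$, and Theorem 1 gives the remaining claims. ∎

**Proof of Proposition 3.** The coordinates of $u$ and $\eta$ are components with eigenvalue $0$. The normalized coordinates of $\theta_1+\theta_2$ and $\theta_1-\theta_2$ have eigenvalues $3/2$ and $1/2$. The $j$th coordinate of $u$ has $u_\ell=y_\ell=e_j$ and $r_\ell=(C-\Lambda)e_j$. All other components have $u_\ell=0$. Hence $RU^\top=C-\Lambda$, and by (15) and (16) every solution satisfies

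$$\|\Lambda\|\le\|V\|,\qquad(\Lambda-C)\Lambda\ \text{ is symmetric},\qquad\operatorname{tr}\Lambda\ge\operatorname{tr}C=1. \tag{20}$$

Suppose there are solutions with $W=0$ along a sequence $\varepsilon\to0$. Along a subsequence, $\Lambda$ converges to a monotone matrix $\Lambda_\infty$ that satisfies the last two conditions in (20). The trace condition excludes $\Lambda_\infty=0$.

If $\Lambda_\infty$ has rank one, Fact 2 gives $\Lambda_\infty=s\,xx^\top$ with $s>0$ and $\|x\|=1$. Then

$$(\Lambda_\infty-C)\Lambda_\infty=s\,(sx-Cx)x^\top .$$

This matrix is symmetric only if $Cx$ is a multiple of $x$. But the eigenvalues of $C$ are $(1\pm i\sqrt7)/2$, which are not real.

If $\Lambda_\infty$ is invertible, then (5) and Fact 2 show that $y_\ell\to0$ for all components other than the coordinates of $u$. Equation (4) gives $\Lambda_\infty=C$. But $x^\top Cx=-1$ for $x=(2,-1)^\top$, so $C$ is not monotone. This proves the first claim.

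For the second, fix such an $\varepsilon$ and let $\Sigma$ be the covariance matrix of $(v,u,\theta_1,\theta_2)$, which is nonsingular. Suppose $\Sigma_k\to\Sigma$ and each market $\Sigma_k$ has a pure linear equilibrium. Realize its primitives as $\Sigma_k^{1/2}g$ for one standard normal vector $g$. The projections $P_i$ then converge. Along a subsequence the orthonormal eigenbases converge too, so the data converge to data for market (8). In particular, (1) holds for large $k$. Lemma 3 gives a solution with $W=0$ for market (8), a contradiction. ∎

**Proof of Proposition 4.** The coordinates of $\zeta$ have $(a_\ell,v_\ell,u_\ell)=(2,e_j,0)$, and those of $u$ have $(0,3Je_j,e_j)$. Let $\Lambda=kJ$, so that $S=0$.

For the coordinates of $\zeta$, equation (5) gives $y_\ell=-(2/k)Je_j$ and $r_\ell=-e_j$. For those of $u$, it gives $y_\ell=e_j$ and $r_\ell=(3-k)Je_j$. Therefore

$$\sum_\ell r_\ell y_\ell^\top=\Big(3-k-\frac2k\Big)J=\Lambda W\qquad\text{for }W=\frac{(k-1)(2-k)}{k^2}\,I .$$

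This $W$ is positive semidefinite for $k\in[1,2]$, so (2)–(4) hold. At $k=1$ and $k=2$ we have $W=0$, and the prices $p=2\zeta+kJu$ are different. ∎
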